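\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{\overline{x}}

\begin{document}

\title{\bf A short proof of the global stability of bistable fronts
for the damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Joly proved that, for a bistable potential $V$ and any
$\alpha>0$, every front-like solution of $\alpha u_{tt}+u_t=u_{xx}-V'(u)$
converges to a travelling front, uniformly in space and exponentially in
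time. We give a short, self-contained proof of their theorem. It follows
only the sign of the energy in moving frames. If that energy is
nonpositive at time $t$ in a frame slower than the front, it is still
nonpositive at time $t+1$ in a frame whose speed is larger by a multiple
of $1/t$. Since the harmonic series diverges, every speed below that of
the front is reached in this way, and this forces convergence.\\[1mm]
{\bf Keywords:} damped wave equation, bistable front, global stability,
weighted energy.\\[1mm]
{\bf AMS classification codes:} 35B35, 35B40, 35C07, 35L71.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the convergence to travelling fronts for
the damped wave equation
\begin{equation}\label{eq}
  \alpha u_{tt}+u_t \,=\, u_{xx}-V'(u)~,\qquad x\in\R~,\quad t\ge0~,
\end{equation}
where $\alpha>0$ and $V$ is a bistable potential. In the parabolic case
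$\alpha=0$, the global stability of fronts is a classical theorem of Fife
and McLeod \cite{FM}, whose proof rests on comparison arguments. These
are not available for \eqref{eq} when $\alpha$ is large. Risler
\cite{Ri1} showed, for parabolic gradient systems, that they can be
replaced by energy estimates in moving frames; see also \cite{GR}.
Building on his method, Gallay and Joly \cite{GJ} obtained the global
stability of the fronts of \eqref{eq} for all $\alpha>0$. The method has
since been extended to hyperbolic systems \cite{Ri2} and to pushed fronts
\cite{OR}; we refer to \cite{OR} for related work, in particular that of
C.~Luo on damped wave equations. Our purpose is to prove the theorem of
Gallay and Joly, under its original hypotheses, by a much shorter
argument.

\medskip
The assumptions on the potential are those of \cite{GJ}. We take
$V\in\mathcal{C}^3(\R)$ such that, for some $a,b>0$,
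\begin{gather}
  uV'(u)\,\ge\, au^2-b\quad\hbox{for all }u\in\R~,\label{H1}\\
  V(1)<V(0)=0~,\qquad V''(0)>0~,\qquad V''(1)>0~,\label{H2}\\
  \{u\in\R\,|\,V'(u)=0\,,\ V(u)\le0\}\,=\,\{0,1\}~.\label{H3}
\end{gather}
Minimizing $V$ over $\R$ and over $(-\infty,0]$, we deduce that
\begin{equation}\label{Vsign}
  V(u)>V(1)\quad\hbox{if }u\neq1~,\qquad V(u)>0\quad\hbox{if }u<0~.
\end{equation}
We fix $m>0$ and $\eps_0\in(0,1/2)$ such that $V''(u)\ge m$ whenever
$|u|\le\eps_0$ or $|u-1|\le\eps_0$.

The fronts are described by the following classical result, see
\cite{AW,FM}. There is exactly one $c_*>0$ for which the problem
\begin{equation}\label{hdef}
  h''+c_*h'=V'(h)~,\qquad h(-\infty)=1~,\qquad h(+\infty)=0~,
\end{equation}
has a solution $h:\R\to(0,1)$. This solution is unique up to
translations, it satisfies $h'<0$, and its derivatives of order
$1,2,3$ tend to zero at $\pm\infty$. We normalize it by $h(0)=\eps_0$.
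To a speed $s\in[0,\sigma)$, where $\sigma=1/\sqrt\alpha$, we always
associate the numbers
\begin{equation}\label{speeds}
  \gamma=(1-\alpha s^2)^{-1/2}~,\qquad c=\gamma s~,\qquad
  \lambda=\gamma c~,
\end{equation}
so that $\gamma^2=1+\alpha c^2$. Let $s_*,\gamma_*,\lambda_*$ be the
values corresponding to $c=c_*$, and let $v_*(x)=h(\gamma_*x)$. Then
$v_*(x-s_*t)$ solves \eqref{eq}. The uniformly local spaces in the next
statement are defined in Section~\ref{sec2}.

\begin{theorem}[Gallay and Joly \cite{GJ}]\label{main}
Let $\alpha>0$ and assume \eqref{H1}--\eqref{H3}. There are
$\delta,\nu>0$ with the following property. If
$(u_0,u_1)\in H^1_\ul(\R)\times L^2_\ul(\R)$ and
\begin{equation}\label{data}
\begin{split}
  \limsup_{\xi\to-\infty}\int_\xi^{\xi+1}
  \bigl((u_0-1)^2+(u_0')^2+u_1^2\bigr)\dd x&\,\le\,\delta~,\\
  \limsup_{\xi\to+\infty}\int_\xi^{\xi+1}
  \bigl(u_0^2+(u_0')^2+u_1^2\bigr)\dd x&\,\le\,\delta~,
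\end{split}
\end{equation}
then \eqref{eq} has a unique global solution with data $(u_0,u_1)$, and
for some $x_0\in\R$
\begin{equation}\label{conv}
  \sup_{x\in\R}\Bigl|u(x,t)-h\bigl(\sqrt{1+\alpha c_*^2}\,x-c_*t-x_0\bigr)
  \Bigr|\,=\,O(e^{-\nu t})\quad\hbox{as }t\to+\infty~.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}\\
{\bf 1.} As in \cite{GJ}, the proof gives \eqref{conv} in the stronger
norm of $H^1_\ul\times L^2_\ul$.\\[1mm]
{\bf 2.} No result of \cite{GJ} is assumed. Besides the facts on
\eqref{hdef} recalled above, we use only the local Cauchy theory for
wave equations and basic Sturm--Liouville theory.

\medskip
Here is the idea. After an exponentially small modification, the
solution equals $1$ to the left and $0$ to the right of an interval of
length $O(t)$. Its energy $E_s(t)$ in the frame of speed $s$, computed
with the weight $e^{\lambda(x-st)}$, is then finite, and it is negative
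for small $s$. Suppose that $E_s(t)\le0$ for some $s<s_*$. This
inequality by itself bounds the weighted norm of the solution by a
multiple of $Z$, the value of the weight at the leading edge. As no front
travels at speed $s$, the energy drops by a fixed fraction of $Z$ between
$t$ and $t+1$. On the other hand, replacing $s$ by $s'$ changes the
energy by $O(t\,|s'-s|\,Z)$, since the interval has length $O(t)$. The
drop thus pays for an increase of the speed of order $1/t$, and these
increases add up to any prescribed amount. Hence $E_s(t)\le0$ eventually,
for every $s<s_*$. Since the front minimizes $E_{s_*}$, with minimum
zero, the leading edge must take its shape. Next, the front alone
dissipates energy as fast as the invasion releases it, which leaves no
room for anything else to survive behind it. Local stability then
concludes the proof.

The closest earlier work is of course \cite{GJ}. From that paper we
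borrow the local energy and the boundedness argument of
Section~\ref{sec2}, the subtraction of a small solution at $+\infty$,
and the comparison of the linearized equation with one that has a
positive potential. The invasion point, the passage to the limit around
it, the use of slow frames to start the invasion, and the use of the
laboratory frame behind the front come from \cite{Ri1,GR,GJ}. The speeds
for which the energy of a solution becomes negative were considered, for
parabolic equations, by Muratov \cite{Mu} and by Oliver-Bonafoux and
Risler \cite{OR}. The minimizing property of the front is known
\cite{LMN,MN}, and we verify it by completing a square, as in \cite{AHR}.

What appears to be new is the step-by-step increase of the speed. It
replaces the core of \cite{GJ}, namely the construction of an average
invasion speed, the bound on the energy along the invasion point (the
main technical step there), and the relaxation argument along a broken
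line. The remaining steps are also lighter. The Arzel\`a--Ascoli theorem
takes the place of asymptotic compactness in the energy space, and local
stability is obtained without studying the spectrum of a non-selfadjoint
operator.

\medskip
Sections~\ref{sec2} and \ref{sec3} contain the preliminary material. The
main argument is in Section~\ref{sec4}. We describe the leading edge in
Section~\ref{sec5} and the region behind it in Section~\ref{sec6}, and
we prove local stability in Section~\ref{sec7}.

\medskip\noindent{\bf Notations.} The letter $C$ stands for positive
constants which depend on $\alpha$, $V$ and, where one has been fixed, on
the solution under study. We write $C_T$ if they also depend on the
length $T$ of a time interval. Integrals without limits are over $\R$.


\section{Global existence and local energy estimates}\label{sec2}

In this section we show that the solutions of \eqref{eq} are bounded and
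that the equilibria $0$ and $1$ are stable. Let
$\|\psi\|_\ul=\sup_{\xi}\|\psi\|_{L^2(\xi,\xi+1)}$. The space $L^2_\ul$
consists of the functions for which this norm is finite and on which
translations act continuously, and $H^1_\ul\subset L^\infty$ consists of
those $\psi$ such that $\psi,\psi'\in L^2_\ul$. We set
$X=H^1_\ul\times L^2_\ul$. For a function $\psi$ of space and time,
$\|\psi(t)\|_X$ is the norm of the pair $(\psi,\psi_t)(\cdot,t)$, and
``solution'' means that this pair is continuous in time with values in
$X$. For $c\ge0$ let
\[
  \LL_c\psi\,=\,\alpha\psi_{tt}+\psi_t-\psi_{yy}-c\,(2\alpha\psi_t+\psi)_y~.
\]
Equation \eqref{eq} reads $\LL_0u+V'(u)=0$. The change of variable
$y=\gamma(x-st)$ turns $\LL_0$ into $\LL_c$, and replaces the norm of $X$
by an equivalent one.

By d'Alembert's formula and Picard iteration, \eqref{eq} is locally well
posed in $X$, solutions continue as long as they are bounded in $X$, and
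signals travel at speed at most $\sigma$. The same holds for the linear
equations used below. All our energy identities are valid at this level
of regularity, as one sees by mollifying.

\begin{prop}\label{exist}
For all data in $X$, equation \eqref{eq} has a unique global solution,
and $\sup_{t\ge0}\|u(t)\|_X<\infty$. Moreover there are
$\delta_0,\mu>0$, depending only on $\alpha$ and $V$, such that if
$i\in\{0,1\}$ and $\|u(0)-i\|_X\le\delta_0$, then
$\|u(t)-i\|_X\le Ce^{-\mu t}$ for all $t\ge0$.
\end{prop}

Both assertions come from one computation. Suppose that
$\LL_c\psi+W_\psi(y,\psi)=F$, where $W\ge0$ and
$\psi W_\psi\ge a_1\psi^2-b_1$ with $a_1>0$, $b_1\ge0$. Multiplying by
$\zeta=2\alpha\psi_t+\psi$ gives
\[
  \partial_t\Bigl(\frac{\zeta^2+\psi^2}4+\alpha\psi_y^2+2\alpha W\Bigr)
  +\alpha\psi_t^2+\psi_y^2+\psi W_\psi
  \,=\,\Bigl(\zeta\psi_y+\frac c2\,\zeta^2\Bigr)_y+F\zeta~.
\]
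For $\xi\in\R$ and $\kappa>0$, define
\begin{align*}
  \EE_\xi(t)&=\int e^{-\kappa|y-\xi|}
  \Bigl(\frac{\zeta^2+\psi^2}4+\alpha\psi_y^2+2\alpha W\Bigr)\dd y~,\\
  \FF_\xi(t)&=\int e^{-\kappa|y-\xi|}(\psi_t^2+\psi_y^2+\psi^2)\dd y~.
\end{align*}
Then $\FF_\xi\le C\EE_\xi$, and $\sup_\xi\FF_\xi$ is comparable to
$\|\psi\|_X^2$. After integration by parts the flux term contributes at
most $C\kappa\FF_\xi$. Fixing $\kappa$ small enough, we obtain
\begin{equation}\label{local}
  \EE_\xi'\,\le\,-\kappa\FF_\xi+2b_1/\kappa+C\|F\|_\ul^2~.
\end{equation}
If $W=g(y)\psi^2/2$ with $g$ bounded and $\inf g>0$, then $b_1=0$ and
$\EE_\xi\le C\FF_\xi$. Integrating \eqref{local} and taking the supremum
over $\xi$ yields:

\begin{lemma}\label{damped}
Let $c\ge0$, and let $g$ be bounded and Lipschitz with $\inf g>0$. There
are $\beta,C>0$, depending only on $\alpha,c,g$, such that every solution
of $\LL_c\psi+g(y)\psi=F$ satisfies
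\[
  \|\psi(t)\|_X^2\,\le\,Ce^{-\beta t}\|\psi(0)\|_X^2
  +C\int_0^te^{-\beta(t-\tau)}\|F(\tau)\|_\ul^2\dd\tau~.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{exist}]
We use \eqref{local} with $\psi=u$, $c=0$, $F=0$ and $W=V-V(1)$. Let $M$
be the supremum of $\EE_\xi(t)$ over $\xi\in\R$ and $t\in[0,T]$, where
$T$ is less than the existence time. Choose $L$ with
$e^{-\kappa L}=1/4$. If $\FF_\xi(t)\le2b/\kappa^2$, then $u(\cdot,t)$ is
bounded by a constant on $[\xi-L,\xi+L]$, so this interval contributes at
most a constant $C_0$ to $\EE_\xi(t)$. The rest of the line contributes
at most $(\EE_{\xi-L}+\EE_{\xi+L})/4\le M/2$. By \eqref{local}, $\EE_\xi$
is therefore nonincreasing whenever it exceeds $C_0+M/2$. Hence
$M\le\max(\sup_\xi\EE_\xi(0),2C_0)$ for all $T$, and the first assertion
follows.

For the second, apply Lemma~\ref{damped} to $\psi=u-i$ with $c=0$ and
$g=V''(i)$. As long as $\|\psi\|_X$ stays small we have
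$\|F\|_\ul\le C\|\psi\|_X^2$, and Gronwall's lemma gives
$\|\psi(t)\|_X^2\le Ce^{-\beta t/2}\|\psi(0)\|_X^2$. If $\delta_0$ is
small, this estimate holds for all times by continuity.
\end{proof}


\section{Truncation of the solution and limiting profiles}\label{sec3}

We now replace the solution by a function which is exactly constant
outside a cone, and we identify the travelling waves that can appear as
limits of its translates.

\begin{prop}\label{trunc}
If $\delta=\delta(\alpha,V)$ is small enough and \eqref{data} holds,
there are $R>0$ and a solution $v$ of an equation $\LL_0v+V'(v)=f$ such
that, with $\Lambda(t)=R+1+\sigma t$,
\begin{gather}
  v=1\ \hbox{ for }x\le-\Lambda(t)~,\qquad
  v=0\ \hbox{ for }x\ge\Lambda(t)~,\label{cone}\\
  \|u(t)-v(t)\|_X+\|f(t)\|_\ul\,\le\,Ce^{-\mu t}~,\label{fabs}\\
  \int e^{\lambda x}f^2\dd x\,\le\,Ce^{-2\mu t}\int e^{\lambda x}v^2\dd x
  \qquad\hbox{for }0<\lambda\le\lambda_*~.\label{frel}
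\end{gather}
\end{prop}

\begin{proof}
Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$
on $[1,\infty)$. Let $r$ and $\ell$ be the solutions of \eqref{eq} with
respective data
\[
  \chi(x-R+1)\,(u_0,u_1)~,\qquad (1,0)+\chi(-x-R+1)\,(u_0-1,u_1)~.
\]
For small $\delta$ and large $R$, Proposition~\ref{exist} gives
$\|r(t)\|_X+\|\ell(t)-1\|_X\le Ce^{-\mu t}$. By finite speed of
propagation, $u=r$ for $x\ge R+\sigma t$ and $u=\ell$ for
$x\le-R-\sigma t$. Set
\[
  v\,=\,1+\theta\,(u-r-1)~,\qquad \theta(x,t)=\chi(x+\Lambda(t))~.
\]
Then \eqref{cone} holds, and $u-v=\theta r+(1-\theta)(\ell-1)$ is
$O(e^{-\mu t})$ in $X$. For $x>1-\Lambda(t)$ we have $v=u-r$, so that
\[
  |f|\,=\,|V'(v)+V'(r)-V'(v+r)|\,\le\,C|r||v|\,\le\,Ce^{-\mu t}|v|~.
\]
For $x<-\Lambda(t)$ we have $f=0$. On the remaining unit interval,
$v-1=\theta(\ell-1-r)$ and
\[
  f\,=\,\theta\,(V'(r)-V'(\ell))+[\LL_0,\theta](\ell-1-r)+V'(v)~.
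\]
The commutator being of order one, this is $O(e^{-\mu t})$ in $L^2$. We
obtain \eqref{fabs}, and also \eqref{frel} because
$\int e^{\lambda x}v^2\dd x\ge e^{-\lambda\Lambda(t)}/\lambda$.
\end{proof}

The functions $u$ and $v$ are fixed until the end of Section~\ref{sec6}.
Note that $v$ is bounded in $X$ and that $f=0$ for $|x|>\Lambda(t)$. By
\eqref{cone} we can define the {\em invasion point}
\[
  \xb(t)\,=\,\max\{x\in\R\,|\,|v(x,t)|\ge\eps_0\}~.
\]

\begin{lemma}\label{limit}
Let $T>0$, $x_n\in\R$, $t_n\to+\infty$ and $s_n\to s\in[0,\sigma)$. Set
$v_n(x,t)=v(x_n+x,t_n+t)$, and assume that
$\partial_tv_n+s_n\partial_xv_n\to0$ in $L^2([-L,L]\times[0,T])$ for
every $L$. Then a subsequence of $v_n$ converges, locally uniformly on
$\R\times[0,T]$, to $\phi(\gamma(x-st))$, where $\phi$ is a bounded
solution of
\begin{equation}\label{ode}
  \phi''+c\phi'\,=\,V'(\phi)~.
\end{equation}
\end{lemma}

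\begin{proof}
Since $v$ is bounded in $X$ and
$\|\psi\|_{L^\infty}^2\le C\|\psi\|_\ul\|\psi\|_{H^1_\ul}$, the $v_n$ are
uniformly bounded and uniformly H\"older continuous in $(x,t)$. A
subsequence thus converges locally uniformly to some $w$. In the sense of
distributions, $w$ solves \eqref{eq} by \eqref{fabs}, and $w_t+sw_x=0$.
So $w=\phi(\gamma(x-st))$, where $\phi$ is a weak, hence classical,
solution of \eqref{ode}.
\end{proof}

\begin{lemma}\label{profiles}
Let $\phi:\R\to\R$ be a bounded solution of \eqref{ode}.\\
{\bf a)} If $c>0$ and $|\phi(y)|\le|\phi(0)|=\eps_0$ for $y\ge0$, then
$c=c_*$ and $\phi=h$.\\
{\bf b)} If $c=0$ and $|\phi(y)-1|\le\eps_0$ for $y\le0$, then
$\phi\equiv1$.
\end{lemma}

\begin{proof}
By the equation, $\phi'$, $\phi''$ and $\phi'''$ are bounded. The
function $H=\frac12(\phi')^2-V(\phi)$ satisfies $H'=-c(\phi')^2$.

{\bf a)} Here $\phi'\in L^2(\R)$, so $\phi'$ and $\phi''$ tend to zero at
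$\pm\infty$. The limit points of $\phi$ at $\pm\infty$ are therefore
critical points of $V$ with value $-H(\pm\infty)$. It follows that
$\phi(+\infty)=0$ and $H(+\infty)=0$. As $\phi$ is not constant, $H$ is
strictly decreasing, and \eqref{H3} gives $\phi(-\infty)=1$. Thus
$0<H<-V(1)$ on $\R$. The upper bound prevents $\phi$ from taking the
value $1$. The lower bound and \eqref{Vsign} prevent it from having a
nonpositive minimum. Hence $0<\phi<1$, and we conclude by uniqueness for
\eqref{hdef}.

{\bf b)} For $y\le0$ we have
$((\phi-1)\phi')'\ge(\phi')^2+m(\phi-1)^2$, so that
$\phi-1\in H^1(-\infty,0)$. The constant $H$ must then equal $-V(1)$,
that is, $(\phi')^2=2(V(\phi)-V(1))$. If $\phi\not\equiv1$, then $\phi$
never equals $1$, by uniqueness for \eqref{ode}. By \eqref{Vsign} it is
strictly monotone, and $|\phi'|$ has a positive limit at $+\infty$. This
is impossible for a bounded function.
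\end{proof}

Combining Lemma~\ref{limit} with part a) and the definition of $\xb$, we
get:

\begin{coro}\label{rigid}
If $x_n=\xb(t_n)$ and $s>0$ in Lemma~\ref{limit}, then $s=s_*$, and the
whole sequence $v_n$ converges to $v_*(x-s_*t)$ locally uniformly on
$\R\times[0,T]$.
\end{coro}


\section{The sign of the energy in a moving frame}\label{sec4}

This section is the heart of the proof. For $s\in(0,s_*]$, with
$\gamma,c,\lambda$ as in \eqref{speeds}, let
$\omega_s(x,t)=e^{\lambda(x-st)}$ and
\begin{gather*}
  E_s(t)=\int\omega_s\Bigl(\frac\alpha2(v_t+sv_x)^2
  +\frac{v_x^2}{2\gamma^2}+V(v)\Bigr)\dd x~,\qquad
  D_s(t)=\int\omega_s\,(v_t+sv_x)^2\dd x~,\\
  N_s(t)=\int\omega_s\,(v_t^2+v_x^2+v^2)\dd x~,\qquad
  Z_s(t)=\omega_s(\xb(t),t)~.
\end{gather*}
The integrals converge by \eqref{cone}. In the variable $y=\gamma(x-st)$
the weight is $e^{cy}$, and the time derivative becomes $v_t+sv_x$.
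Multiplying the equation of $v$ by $\omega_s(v_t+sv_x)$, we find
\begin{equation}\label{dE}
  E_s'\,=\,-\gamma^2D_s+\int\omega_sf\,(v_t+sv_x)\dd x
  \,\le\,-\frac12D_s+\frac12\int\omega_sf^2\dd x~.
\end{equation}
Our goal is the following statement.

\begin{prop}\label{negative}
There is $s_0\in(0,s_*)$ such that, for each $s\in[s_0,s_*)$, we have
$E_s(t)\le0$ for all sufficiently large $t$.
\end{prop}

The proof is an induction, which starts in a slow frame.

\begin{lemma}\label{start}
There is $s_0\in(0,s_*)$ such that $E_{s_0}(t)\le0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
As $s\to0$ we have $\lambda\to0$, and \eqref{cone} gives
$E_s(0)=V(1)/\lambda+O(1)\to-\infty$. By \eqref{dE} and \eqref{fabs},
\[
  E_s(t)-E_s(0)\,\le\,C\int_0^\infty\Lambda(\tau)\,
  e^{\lambda\Lambda(\tau)-2\mu\tau}\dd\tau~,
\]
and the right-hand side stays bounded as $s\to0$.
\end{proof}

From now on $s\in[s_0,s_*]$, and the constants $C$ do not depend on $s$.
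The next three lemmas provide a bound on the solution, a lower bound on
the dissipation, and the cost of a change of speed.

\begin{lemma}\label{norm}
If $E_s(t)\le0$, then $N_s(t+\tau)\le Ce^{C\tau}Z_s(t)$ for all
$\tau\ge0$.
\end{lemma}

\begin{proof}
We have $V(v)\ge mv^2/2$ for $x\ge\xb(t)$, and $V(v)\ge mv^2/2-C$
everywhere. Thus $E_s\ge C^{-1}N_s-CZ_s$, which settles the case
$\tau=0$. Since $|V(v)|\le Cv^2$, the quantity
$E_s+K\int\omega_sv^2\dd x$ is comparable to $N_s$ if $K$ is large. Its
time derivative is at most $CN_s$, by \eqref{dE} and \eqref{frel}, and
Gronwall's lemma applies.
\end{proof}

\begin{lemma}\label{dissip}
Given $\bar s\in[s_0,s_*)$, there is $d>0$ such that, for all large $t$,
\[
  \int_t^{t+1}D_s(\tau)\dd\tau\,\ge\,d\,Z_s(t)\qquad
  \hbox{for all }s\in[s_0,\bar s]~.
\]
\end{lemma}

\begin{proof}
Otherwise there are $t_n\to+\infty$ and $s_n\to s\in[s_0,\bar s]$ such
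that the functions $v_n(x,\tau)=v(\xb(t_n)+x,t_n+\tau)$ satisfy
\[
  \int_0^1\!\!\int\omega_{s_n}(x,\tau)\,
  (\partial_\tau v_n+s_n\partial_xv_n)^2\dd x\dd\tau
  \,=\,\frac1{Z_{s_n}(t_n)}\int_{t_n}^{t_n+1}D_{s_n}(\tau)\dd\tau
  \,\longrightarrow\,0~.
\]
Corollary~\ref{rigid} then gives $s=s_*$, which is false.
\end{proof}

\begin{lemma}\label{cost}
For all $t\ge0$ we have
$|\partial_sE_s(t)|+|\partial_sN_s(t)|\le C(1+t)N_s(t)$.
\end{lemma}

\begin{proof}
The left-hand side is at most
$C\int(1+t+|x|)\,\omega_s\,(v_t^2+v_x^2+v^2)\dd x$. The integrand
vanishes for $x>\Lambda(t)$, and $|x|\le C(1+t)$ on
$[-\Lambda(t),\Lambda(t)]$. For $x<-\Lambda(t)$ we have $v=1$, and
$\int_{-\infty}^{-\Lambda}|x|\,\omega_s\dd x
=(\Lambda+1/\lambda)\int_{-\infty}^{-\Lambda}\omega_s\dd x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{negative}]
Fix $\bar s\in[s_0,s_*)$. We claim that there are $\eta\in(0,1]$ and
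$t_0\ge1$ such that, for $t\ge t_0$ and $s,s'\in[s_0,\bar s]$,
\begin{equation}\label{step}
  E_s(t)\le0\quad\hbox{and}\quad|s'-s|\le\frac\eta t
  \qquad\Longrightarrow\qquad E_{s'}(t+1)\le0~.
\end{equation}
Indeed, let $Z=Z_s(t)$. By Lemma~\ref{norm}, $N_s\le CZ$ on $[t,t+1]$.
Using \eqref{dE}, \eqref{frel} and Lemma~\ref{dissip}, we obtain
\[
  E_s(t+1)\,\le\,-\frac d2\,Z+Ce^{-2\mu t}Z~.
\]
By Lemma~\ref{cost} and Gronwall's lemma in the speed variable,
$N_{s''}(t+1)\le CZ$ for all $s''$ between $s$ and $s'$. The same lemma
then gives $|E_{s'}(t+1)-E_s(t+1)|\le C\eta Z$. Altogether,
\[
  E_{s'}(t+1)\,\le\,\Bigl(-\frac d2+Ce^{-2\mu t}+C\eta\Bigr)Z~,
\]
which is negative if $\eta$ is small and $t_0$ is large. This proves
\eqref{step}.

Starting from $s_0$, define
$s_{k+1}=\min\bigl(\bar s,\,s_k+\eta/(t_0+1+k)\bigr)$. By
Lemma~\ref{start} and \eqref{step}, we have $E_{s_k}(t+k)\le0$ for all
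$k\ge0$ and all $t\in[t_0,t_0+1]$. The harmonic series diverges, so
$s_k=\bar s$ for all $k$ beyond some $k_0$. Hence $E_{\bar s}(t)\le0$ for
all $t\ge t_0+k_0$.
\end{proof}


\section{Convergence at the leading edge}\label{sec5}

We now let $s$ tend to $s_*$ in Proposition~\ref{negative}, in order to
determine the shape and the speed of the solution near the invasion
point.

\begin{prop}\label{edge}
For all $L,T>0$ we have, as $t\to+\infty$,
\begin{gather}
  \sup_{x\ge-L}\ \sup_{0\le\tau\le T}
  |v(\xb(t)+x,t+\tau)-v_*(x-s_*\tau)|\,\longrightarrow\,0~,\label{edge1}\\
  \xb(t+T)-\xb(t)\,\longrightarrow\,s_*T~.\label{edge2}
\end{gather}
\end{prop}

The point is that a nonpositive energy leaves little room for
dissipation when $s$ is close to $s_*$.

\begin{lemma}\label{square}
For $s\in[s_0,s_*]$ and $t\ge0$ we have
$\frac\alpha2D_s(t)\le E_s(t)+C(s_*-s)N_s(t)$.
\end{lemma}

\begin{proof}
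Define a continuous function $p$ by $p(h(y))=-h'(y)$ on $(0,1)$ and $p=0$
elsewhere, and let $P(u)=\int_0^up$. By \eqref{hdef},
\begin{equation}\label{calib}
  \frac12h'(y)^2-V(h(y))\,=\,c_*\int_y^\infty(h')^2\,=\,c_*P(h(y))~.
\end{equation}
Thus $V=\frac12p^2-c_*P$ on $[0,1]$, and $V\ge\frac12p^2-c_*P$ on $\R$ by
\eqref{Vsign}. Completing the square, we get
\[
  e^{\lambda x}\Bigl(\frac{c_*^2}{2\lambda^2}\,v_x^2+V(v)\Bigr)
  \,\ge\,-e^{\lambda x}\Bigl(\frac{c_*}\lambda\,p(v)v_x+c_*P(v)\Bigr)
  \,=\,-\frac{c_*}\lambda\bigl(e^{\lambda x}P(v)\bigr)_x~.
\]
The right-hand side has zero integral by \eqref{cone}. Since
$1/\gamma^2=c^2/\lambda^2$, it follows that
\[
  E_s\,\ge\,\frac\alpha2D_s-\frac{c_*^2-c^2}{2\lambda^2}
  \int\omega_sv_x^2\dd x~.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{edge}]
Let $t_n\to+\infty$ be arbitrary, and set
$v_n(x,\tau)=v(\xb(t_n)+x,t_n+\tau)$. By Proposition~\ref{negative}, we
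can choose $s_n\in[s_0,s_*)$ tending to $s_*$ so slowly that
$E_{s_n}\le0$ on $[t_n,\infty)$ for large $n$. Lemmas~\ref{norm} and
\ref{square} give, for $0\le\tau\le T$,
\begin{align*}
  \int\omega_{s_n}(x,\tau)\bigl((\partial_xv_n)^2+v_n^2\bigr)\dd x
  &\,\le\,C_T~,\\
  \int\omega_{s_n}(x,\tau)(\partial_\tau v_n+s_n\partial_xv_n)^2\dd x
  &\,\le\,C_T(s_*-s_n)~.
\end{align*}
By the second bound and Corollary~\ref{rigid}, $v_n$ converges locally
uniformly to $v_*(x-s_*\tau)$. By the first, $v_n(x,\tau)\to0$ as
$x\to+\infty$, uniformly in $n$ and $\tau$. This proves \eqref{edge1}.
Taking $\tau=T$ we obtain \eqref{edge2}, because $v_*$ is positive and
strictly decreasing, with $v_*(0)=\eps_0$.
\end{proof}


\section{The region behind the front}\label{sec6}

It remains to exclude that anything persists far to the left of the
invasion point. We do so along a sequence of times, by an energy balance
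in the laboratory frame. Let $U$ be the solution seen from the frame of
the front, defined by $u(x,t)=U(\gamma_*x-c_*t,t)$. It satisfies
\begin{equation}\label{eqU}
  \LL_{c_*}U+V'(U)\,=\,0~,
\end{equation}
and the translates of $h$ are stationary solutions of \eqref{eqU}.

\begin{prop}\label{near}
We have $\displaystyle\liminf_{t\to+\infty}\,\inf_{\xi\in\R}
\|U(t)-h(\cdot-\xi)\|_X=0$.
\end{prop}

\begin{proof}
Fix $T>0$, and consider
\[
  \Phi(t)\,=\,\int\Bigl(\frac\alpha2v_t^2+\frac12v_x^2+V(v)
  +|V(1)|\,\mathbf{1}_{\{x<\xb(t)\}}\Bigr)\dd x~.
\]
The integrand is nonnegative, and compactly supported by \eqref{cone}.
Multiplying the equation of $v$ by $v_t$, and noting that
$|\int fv_t\dd x|\le C\Lambda(t)e^{-\mu t}$, we deduce from \eqref{edge2}
that
\[
  \Phi(t+T)-\Phi(t)\,=\,|V(1)|\,s_*T-\int_t^{t+T}\!\!\int v_t^2\dd x\dd\tau
  +o(1)\quad\hbox{as }t\to+\infty~.
\]
Since $\Phi\ge0$, the left-hand side has a nonnegative upper limit. There
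is thus a sequence $t_n\to+\infty$ such that
$v_n(x,\tau)=v(\xb(t_n)+x,t_n+\tau)$ satisfies
\begin{equation}\label{budget}
  \limsup_{n\to\infty}\int_0^T\!\!\int(\partial_\tau v_n)^2\dd x\dd\tau
  \,\le\,|V(1)|\,s_*T~.
\end{equation}
The front uses up this whole amount. Indeed, letting $y\to-\infty$ in
\eqref{calib} gives
\[
  \int(s_*v_*')^2\dd x\,=\,s_*c_*\int(h')^2\dd y\,=\,|V(1)|\,s_*~,
\]
and by \eqref{edge1} the functions $\partial_\tau v_n$ converge weakly to
$-s_*v_*'(x-s_*\tau)$ in $L^2([-L,L]\times[0,T])$ for every $L$. Weak
lower semicontinuity and \eqref{budget} therefore imply
\begin{equation}\label{rest}
  \lim_{L\to\infty}\ \limsup_{n\to\infty}
  \int_0^T\!\!\int_{-\infty}^{-L}(\partial_\tau v_n)^2\dd x\dd\tau\,=\,0~.
\end{equation}

We claim that
\begin{equation}\label{unif}
  \sup_{x\in\R}\ \sup_{0\le\tau\le T}|v_n(x,\tau)-v_*(x-s_*\tau)|
  \,\longrightarrow\,0~.
\end{equation}
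If not, \eqref{edge1} provides, along a subsequence, a number
$\eps\in(0,\eps_0]$ and points $x_n\to-\infty$, $\tau_n\in[0,T]$ such that
$|v_n(x_n,\tau_n)-1|\ge\eps$. By \eqref{cone}, we may take for $x_n$ the
leftmost point at which $|v_n(\cdot,\tau_n)-1|=\eps$. In view of
\eqref{rest}, Lemma~\ref{limit} applies to $v_n(x_n+\cdot,\cdot)$ with
$s_n=0$. It yields a bounded solution of $\phi''=V'(\phi)$ such that
$|\phi(y)-1|\le|\phi(0)-1|=\eps$ for $y\le0$. This contradicts
Lemma~\ref{profiles}\,b), and \eqref{unif} is proved.

Finally, let $\psi_n(y,\tau)=U(y,t_n+\tau)-h(y-\xi_n)$, where
$\xi_n=\gamma_*\xb(t_n)-c_*t_n$. By \eqref{unif} and \eqref{fabs},
$\psi_n\to0$ uniformly on $\R\times[0,T]$. Moreover
$|\LL_{c_*}\psi_n+\psi_n|\le C|\psi_n|$ and $\|\psi_n(0)\|_X\le C$.
Lemma~\ref{damped} with $g=1$ gives
$\limsup_n\|\psi_n(T)\|_X^2\le Ce^{-\beta T}$, where $C$ and $\beta$ do
not depend on $T$. As $T$ is arbitrary, the proposition follows.
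\end{proof}


\section{Local stability and end of the proof}\label{sec7}

In this last section we write $c=c_*$ and $\LL=\LL_{c_*}$, and all
constants depend only on $\alpha$ and $V$.

\begin{prop}\label{stable}
There are $\delta_1,\nu>0$ such that, if $U$ solves \eqref{eqU} and
$\|U(0)-h\|_X\le\delta_1$, then
$\|U(t)-h(\cdot-x_0)\|_X\le Ce^{-\nu t}$ for some $x_0\in\R$ and all
$t\ge0$.
\end{prop}

Theorem~\ref{main} follows at once. Global existence and uniqueness are
given by Proposition~\ref{exist}. By Proposition~\ref{near}, a translate
of $U$ in space and time satisfies the hypothesis of
Proposition~\ref{stable}, whose conclusion implies \eqref{conv}.

To prove Proposition~\ref{stable}, we first treat the linearized
equation. Let $g=V''(h)$, so that $\LL h'+gh'=0$.

\begin{lemma}\label{linear}
There are $C_1,\nu_1>0$ such that, for every solution of
$\LL\psi+g\psi=0$, one can find $k\in\R$ with $|k|\le C_1\|\psi(0)\|_X$
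and
\[
  \|\psi(t)-kh'\|_X\,\le\,C_1e^{-\nu_1t}\|\psi(0)\|_X
  \qquad\hbox{for all }t\ge0~.
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and
the norm of $L^2(e^{cy}\dd y)$, and let
$Q(z)=\|z_y\|^2+\langle gz,z\rangle$. For $y>0$ the function $e^{cy}h'$
is negative and has derivative $e^{cy}V'(h)>0$. Hence $h$, $h'$, $h''$
are $O(e^{-cy})$ at $+\infty$, and $\|h'\|+\|h''\|<\infty$.
Multiplication by $e^{cy/2}$ transforms $Q$ into the quadratic form of
$-\partial_y^2+c^2/4+g$ on $L^2(\R)$. This potential is bounded,
continuous, and larger than $m$ outside a compact set. By
Sturm--Liouville theory \cite[Chapter~2]{BS}, the spectrum below $m$
consists of simple isolated eigenvalues, and an eigenfunction without
zeros belongs to the lowest one. This applies to $e^{cy/2}h'$, whose
eigenvalue is $0$. If $z^\perp$ denotes the component of $z$ orthogonal
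to $h'$, we thus have
\begin{equation}\label{gap}
  Q(z)\,=\,Q(z^\perp)\,\ge\,C^{-1}
  \bigl(\|z^\perp\|^2+\|(z^\perp)_y\|^2\bigr)~.
\end{equation}

We may assume that $\|\psi(0)\|_X=1$. Let $g_+=\max(g,m)$, so that
$q=g_+-g$ has compact support. Let $\psi_0$ solve
$\LL\psi_0+g_+\psi_0=0$ with the same data as $\psi$. By
Lemma~\ref{damped}, $\psi_0$ decays exponentially in $X$. The difference
$z=\psi-\psi_0$ has zero data and solves $\LL z+gz=F$, where $F=q\psi_0$.
So $z$ has compact support at each time, and $\|F\|$ decays
exponentially. The quantities
\[
  I\,=\,\frac\alpha2\|z_t\|^2+\frac12Q(z)~,\qquad
  J\,=\,\alpha\langle z^\perp,z_t\rangle
\]
satisfy $|J|\le CI$ by \eqref{gap}, and
\begin{align*}
  I'&\,=\,-(1+\alpha c^2)\|z_t\|^2+\langle F,z_t\rangle
  \,\le\,-\tfrac12\|z_t\|^2+\tfrac12\|F\|^2~,\\
  J'&\,=\,-Q(z)+\alpha\|z_t^\perp\|^2+\langle z^\perp,F-z_t\rangle
  -2\alpha c\,\langle(z^\perp)_y+cz^\perp,z_t\rangle\\
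  &\,\le\,-\tfrac12Q(z)+C\|z_t\|^2+C\|F\|^2~.
\end{align*}
For small $\eps>0$, the sum $I+\eps J$ is comparable to $I$, and its
derivative is at most $-\eps I+C\|F\|^2$. Therefore $\|z_t\|$ and
$\|z^\perp\|$ decay exponentially. Consequently $z(t)$ converges
exponentially fast, in the norm $\|\cdot\|$, to some $kh'$ with
$|k|\le C$. Finally,
\[
  (\LL+g_+)(\psi-kh')\,=\,q\,(\psi_0+z-kh')~.
\]
The right-hand side decays exponentially in $L^2_\ul$ because $q$ has
compact support, and Lemma~\ref{damped} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
Fix $T>0$ such that $C_1e^{-\nu_1T}\le1/4$. Let $\varphi=U-h$ and
$\eps=\|\varphi(0)\|_X$. Let $\psi$ be the solution of $\LL\psi+g\psi=0$
with the same data as $\varphi$, and let $k$ be given by
Lemma~\ref{linear}. As long as $\|\varphi\|_X\le1$ we have
$|\LL\varphi+g\varphi|\le C\varphi^2$. We apply Lemma~\ref{damped} with
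the constant potential $1$, placing the other terms of order zero in $F$.
For small $\eps$, Gronwall's lemma then gives
\[
  \|\varphi(t)\|_X\le C_T\,\eps~,\qquad
  \|\varphi(t)-\psi(t)\|_X\le C_T\,\eps^2~,\qquad 0\le t\le T~.
\]
Since $\|h(\cdot+k)-h-kh'\|_{H^1_\ul}\le Ck^2$ and $|k|\le C_1\eps$, we
obtain
\[
  \|U(T)-h(\cdot+k)\|_X\,\le\,\frac\eps4+C_T\,\eps^2\,\le\,\frac\eps2~,
\]
provided $\eps\le\delta_1$ and $\delta_1$ is small. By translation
invariance this step can be repeated. It produces points $\xi_n$, with
$\xi_0=0$, such that $|\xi_{n+1}-\xi_n|\le C2^{-n}$ and
$\|U(t)-h(\cdot-\xi_n)\|_X\le C2^{-n}$ for $nT\le t\le(n+1)T$. The
proposition follows with $x_0=\lim\xi_n$ and $\nu=(\log2)/T$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AHR} J.~An, C.~Henderson and L.~Ryzhik, Quantitative steepness,
semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.

\bibitem{AW} D.~G.~Aronson and H.~F.~Weinberger, Multidimensional
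nonlinear diffusion arising in population genetics, {\em Adv. Math.}
{\bf 30} (1978), 33--76.

\bibitem{BS} F.~A.~Berezin and M.~A.~Shubin, {\em The Schr\"odinger
equation}, Kluwer, 1991.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, The approach of solutions of
nonlinear diffusion equations to travelling front solutions, {\em Arch.
Rational Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{GJ} Th.~Gallay and R.~Joly, Global stability of travelling
fronts for a damped wave equation with bistable nonlinearity, {\em Ann.
Sci. \'Ec. Norm. Sup\'er.} (4) {\bf 42} (2009), 103--140;
arXiv:0710.0794.

\bibitem{GR} Th.~Gallay and E.~Risler, A variational proof of global
stability for bistable travelling waves, {\em Differential Integral
Equations} {\bf 20} (2007), 901--926.

\bibitem{LMN} M.~Lucia, C.~B.~Muratov and M.~Novaga, Existence of
traveling waves of invasion for Ginzburg--Landau-type problems in
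infinite cylinders, {\em Arch. Ration. Mech. Anal.} {\bf 188} (2008),
475--508.

\bibitem{Mu} C.~B.~Muratov, A global variational structure and
propagation of disturbances in reaction-diffusion systems of gradient
type, {\em Discrete Contin. Dyn. Syst. Ser. B} {\bf 4} (2004), 867--892.

\bibitem{MN} C.~B.~Muratov and M.~Novaga, Global exponential convergence
to variational traveling waves in cylinders, {\em SIAM J. Math. Anal.}
{\bf 44} (2012), 293--315.

\bibitem{OR} R.~Oliver-Bonafoux and E.~Risler, Global convergence towards
pushed travelling fronts for parabolic gradient systems,
arXiv:2306.04413.

\bibitem{Ri1} E.~Risler, Global convergence toward traveling fronts in
nonlinear parabolic systems with a gradient structure, {\em Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} {\bf 25} (2008), 381--424.

\bibitem{Ri2} E.~Risler, Global behaviour of bistable solutions for
hyperbolic gradient systems in one unbounded spatial dimension,
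arXiv:1703.01221.

\end{thebibliography}

\end{document}
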